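\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Contractive projections and second differences]
{Contractive projections on real Orlicz sequence spaces via second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randrianantoanina proved that every contractive projection on a real Orlicz sequence
space is an averaging projection, if the Orlicz function is regular enough and far from
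quadratic at zero. She also described the vectors which span the range. We give a short
self-contained proof, under weaker hypotheses, for both the Luxemburg and the Orlicz
norm. The norm is never differentiated. One convexity inequality for the modular, tested
on perturbations of at most two coordinates, shows that the matrix of the projection is
block diagonal with blocks of rank one.
\end{abstract}

\maketitle

\section{Introduction}

Every closed subspace of a Hilbert space is the range of a contractive projection, that
is, a projection of norm at most one. In other Banach spaces such projections tend to be
scarce, and describing them is a classical problem, surveyed in \cite{survey}. The model
result concerns $\ell_p$ with $1\le p<\infty$, $p\ne2$, where their ranges are exactly
the closed spans of disjointly supported vectors \cite{Ando},
\cite[Theorem~2.a.4]{LT}.

Ranges of contractive projections are also spanned by disjoint vectors in a large class
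of complex sequence spaces \cite{complex}, but the proof uses hermitian operators and
does not apply to real scalars. For real Orlicz and Musielak--Orlicz spaces, ranges of
finite codimension were studied in \cite{real,JKL}. Randrianantoanina removed the
restriction on the codimension in the following theorem, whose terms are explained in
Section~\ref{prelim}.

\begin{theorem}[{\cite[Theorem~4.3]{R}}]\label{old}
Let $M$ be an Orlicz function with property $\Delta_{2+}$ near zero. Assume either that
$M\in AC^2$, $M''(0)=0$ and $M''>0$ on $(0,\infty)$, or that $M\in AC^1$, $M''$ is
continuous on $(0,\infty)$ and $M''(t)\to\infty$ as $t\to0$. Then every contractive
projection on the real space $\ell_M$ with the Luxemburg norm is an averaging
projection.
\end{theorem}

Her theorem goes on to give three alternatives for the vectors spanning the range, and
\cite[Corollary~4.4]{R} transfers everything to the Orlicz norm. The proof combines a
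comparison lemma for convex functions with four outside results:
\begin{itemize}
\item the Maleev--Troyanski theorem on differentiability of the norm \cite{MT};
\item tests for disjointness and inclusion of supports by second derivatives of the
norm \cite{iso};
\item the structure of semi band preserving and semi containment preserving operators
\cite{aver};
\item the classification of 1-complemented spans of disjoint vectors
\cite[Theorem~6.1]{complex}.
\end{itemize}
The later abstract version of the first case, due to Lemmens, Randrianantoanina and van
Gaans \cite[Theorem~3.4]{LRG}, follows the same plan. It assumes the smoothness of the
norm and the disjointness test, and it still uses \cite{aver}.

We prove Theorem~\ref{old}, the three alternatives and the version for the Orlicz norm
without any of these results (Theorem~\ref{main} and Corollary~\ref{dual}). The
conditions $AC^k$ and the continuity of $M''$ are not needed, and $\Delta_{2+}$ is
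weakened to $\Delta_2$ and the existence of $M''$. The three alternatives require the
projection to have rank at least two. This is tacit in \cite{R} and cannot be avoided
(Remark~\ref{rankone}).

The simplification has two sources. First, we take second \emph{differences} of the
\emph{modular} in place of second derivatives of the norm. Such a difference is a sum of
nonnegative terms, so we may discard all of them but one, and Taylor's formula is then
needed only for $M$ itself. Second, we apply the resulting estimate directly to the
matrix of the projection. It shows that the entry in position $(k,i)$ vanishes unless
rows $k$ and $i$ are proportional, and this is already the required structure.

The idea of comparing $y+tg$ with $y+tPg$ to second order, in two separate cases, is
taken from \cite{R}. Related differential methods appear in \cite{Kol,LvG} and, for
almost isometric embeddings of Orlicz spaces, in \cite{dRF}. Summing a scalar inequality
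for the values at $a+b$ and $a-b$ recalls Lamperti's treatment of isometries \cite{Lam}.
Our argument excluding a zero row is that of \cite[Lemma~4.7]{LRG}. The three
alternatives originate in \cite[Theorem~6.1]{complex}. We derive them directly, from the
familiar first-order condition for contractive projections (cf.\ \cite{Cal}), and claim
no novelty for that part.

\section{Preliminary definitions}\label{prelim}

Scalars are real throughout. An \emph{Orlicz function} is an even convex function
$M:\bbR\to[0,\infty)$ which vanishes only at $0$ and for which $M(t)/t$ tends to $0$ as
$t\to0$ and to $\infty$ as $t\to\infty$. We do not require $M(1)=1$. If $M$ is
differentiable, then $M'$ is continuous and $tM'(t)\ge M(t)>0$ for $t\neq0$. The
\emph{complementary function} $N(s)=\sup_t\,(st-M(t))$ is again an Orlicz function.

Put $\rho(x)=\rho_M(x)=\sum_kM(x_k)$. The space $\ell_M$ consists of the sequences $x$
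with $\rho(x/\lambda)<\infty$ for some $\lambda>0$, and it is contained in $c_0$. Its
\emph{Luxemburg norm} and \emph{Orlicz norm} are
\[
\|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\},\qquad
\|x\|^O=\sup\Big\{\sum_kx_ky_k:\rho_N(y)\le1\Big\}.
\]

We write $M\in\Delta_2$ if $M(2t)/M(t)$ is bounded near zero. This ratio is then bounded
by a constant $K$ on $\{t:0<M(t)\le1\}$, so that
\begin{equation}\label{K}
\rho(z)\le1\quad\Longrightarrow\quad\rho(2z)\le K.
\end{equation}
We use the following textbook facts for $M\in\Delta_2$ (see \cite[Chapter~4]{LT} and
\cite{Chen}). The unit vectors $e_i$ form an unconditional basis of $\ell_M$. The dual
of $\ell_M$ with the Orlicz norm is $\ell_N$ with the Luxemburg norm. Finally,
\begin{equation}\label{ball}
\|x\|\le1\iff\rho(x)\le1,\qquad \|x\|=1\iff\rho(x)=1,
\end{equation}
and, by convexity, $\|x\|\le\max\{1,\rho(x)\}$.

Property $\Delta_{2+}$ in Theorem~\ref{old} means that $M\in\Delta_2$, that $M$ is twice
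differentiable, and that $tM''(t)/M'(t)$ is bounded near zero. The classes $AC^k$ of
\cite{MT} impose further conditions of growth and regularity, which play no role here.

\begin{defn}
A projection $P$ on $\ell_M$ is an \emph{averaging projection} if
\begin{equation}\label{aver}
Px=\sum_{j\in J}\psi^j(x)\,u^j\qquad(x\in\ell_M),
\end{equation}
where the vectors $u^j$ have disjoint supports and the $\psi^j$ are bounded functionals
biorthogonal to them.
\end{defn}

Let $M\in\Delta_2$ and let $P$ be a bounded projection on $\ell_M$. Its matrix has
entries $p_{ki}=(Pe_i)_k$. We identify functionals with their coefficient sequences, so
that row $k$ is the functional
\[
\f_k(x)=(Px)_k=\sum_ip_{ki}x_i .
\]
We say that $P$ has \emph{block form} if there are disjoint sets $A_j\subset\bbN$ such
that $p_{ki}=0$ unless $k$ and $i$ lie in the same $A_j$, and each block
$(p_{ki})_{k,i\in A_j}$ has rank one.

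A projection in block form is an averaging projection. Indeed, let $u^j$ be a nonzero
multiple of a nonzero column $Pe_i$, $i\in A_j$. Then $Px=\psi^j(x)u^j$ on $A_j$, where
$\psi^j$ is a multiple of a row, and both $u^j$ and $\psi^j$ are supported in $A_j$.
Thus \eqref{aver} holds coordinatewise, and hence in norm because the basis is
unconditional. Biorthogonality follows from $Pu^j=u^j$.

\section{Tools}

The first lemma is the only estimate we need.

\begin{lem}\label{second}
Let $M\in\Delta_2$, let $P$ be a contractive projection for the Luxemburg norm, and let
$y=Py$ have norm one. Suppose that $\rho(y\pm g)\le1+\e$ for both signs, where
$0\le\e\le1$. Then $h=Pg$ satisfies
\begin{equation}\label{key}
M(y_k+h_k)+M(y_k-h_k)-2M(y_k)\le2K\e\qquad\text{for every }k.
\end{equation}
\end{lem}

\begin{proof}
For either sign, $\|y\pm h\|\le\|y\pm g\|\le1+\e$. Hence
$y\pm h=(1+\e)z=(1-\e)z+\e(2z)$ with $\rho(z)\le1$, and convexity and \eqref{K} give
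$\rho(y\pm h)\le1+K\e$. The left sides of \eqref{key} are nonnegative, since $M$ is
convex, and their sum over $k$ is $\rho(y+h)+\rho(y-h)-2\le2K\e$.
\end{proof}

The second lemma serves only for the three alternatives. Let $M$ be differentiable and
write $M'(x)=(M'(x_k))_k$. Call a nonzero $u\in c_0$ \emph{flat} if $|u_k|$ is constant
on $\supp u$. Call it \emph{balanced} if the sequences $M'(au)$, $0<a\le1$, are
proportional to one another.

\begin{lem}\label{three}
Let $(u^j)_{j\in J}$ be a bounded family of balanced vectors in $c_0$, and let $s$ be
the supremum of $\|u^j\|_\infty$ over those $u^j$ which are not flat. Then one of the
following holds:
\begin{itemize}
\item[(1)] every $u^j$ is flat and finitely supported;
\item[(2)] $M(t)=Ct^p$ on $[0,s]$ for some $C>0$ and $1<p<\infty$;
\item[(3)] there are $C_1,C_2,\gamma>0$ and $1<p<\infty$ such that
$C_2t^p\le M(t)\le C_1t^p$ on $[0,s]$ and
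\[
|u^j_k|\in\{\gamma^m\|u^j\|_\infty:m\in\bbZ\}\qquad(j\in J,\ k\in\supp u^j).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $r=|u^j_k|/\|u^j\|_\infty$, where $k\in\supp u^j$. The supremum norm of $u^j$ is
attained and $u^j$ is balanced, so $M'(rt)/M'(t)$ is constant for
$0<t\le\|u^j\|_\infty$. Integrating, we find $\kappa>0$ with
\begin{equation}\label{dilate}
M(rt)=\kappa M(t)\qquad(0\le t\le\|u^j\|_\infty).
\end{equation}

A flat vector in $c_0$ has finite support. So if (1) fails, some instance of
\eqref{dilate} has $r=r_0<1$. Define $p$ by $\kappa=r_0^p$ in this instance. Near zero,
$M(t)/t^p$ then coincides with a positive continuous function $F$ on $(0,\infty)$ such
that $F(r_0t)=F(t)$ for all $t$. This $F$ is bounded above and away from zero.
Therefore $C_2t^p\le M(t)\le C_1t^p$ on $[0,s]$, and $p>1$ because $M(t)=o(t)$.

In any instance of \eqref{dilate} we have $F(rt)=\kappa r^{-p}F(t)$ for small $t$, and
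so for all $t$ by invariance under $r_0$. Taking suprema gives $\kappa=r^p$. Thus every
ratio $r$ belongs to
\[
G=\{q>0:F(qt)=F(t)\text{ for all }t>0\},
\]
a closed multiplicative subgroup of $(0,\infty)$. If $G$ is cyclic, (3) holds.
Otherwise $G=(0,\infty)$ and $F$ is a constant $C$. If $u^j$ is not flat, we iterate
\eqref{dilate} with some $r<1$ and get $M(t)=r^{-np}M(r^nt)=Ct^p$ for
$t\le\|u^j\|_\infty$ and large $n$. This proves (2).
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $M\in\Delta_2$ be twice differentiable on $(0,\infty)$, and assume one of the
following:
\begin{itemize}
\item[(i)] $M(t)/t^2\to0$ as $t\to0$, and $M''(t)>0$ for all $t>0$;
\item[(ii)] $M(t)/t^2\to\infty$ as $t\to0$.
\end{itemize}
Then every contractive projection $P$ on $\ell_M$ with the Luxemburg norm has block
form, and so is an averaging projection \eqref{aver}. If $P$ has rank at least two and
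the $u^j$ are taken of norm one, then they satisfy one of the alternatives
{\rm(1)--(3)} of Lemma~\ref{three}.
\end{theorem}

The two cases of Theorem~\ref{old} imply (i) and (ii) respectively. In \cite{R} the
$u^j$ are not normalized, and (2) and (3) are stated with $s=\sup_{j\in J}\|u^j\|_\infty$.
That form follows from ours by shrinking the flat $u^j$.

\begin{proof}
\emph{Block form.} We claim that
\begin{equation}\label{claim}
p_{ki}\ne0\quad\Longrightarrow\quad
\f_k\text{ and }\f_i\text{ are nonzero and proportional.}
\end{equation}
This gives the block form at once: group the indices of the nonzero rows into classes
$A_j$ according to proportionality of the rows.

Let $p_{ki}\ne0$, so that $\f_k\ne0$ and $Pe_i\ne0$. If $\f_i=0$, then $y=Pe_i/\|Pe_i\|$
has $y_i=0$, and for $t>0$
\[
1+t\|Pe_i\|=\|P(y+te_i)\|\le\|y+te_i\|\le1+M(t).
\]
This is impossible since $M(t)=o(t)$, so $\f_i\neq0$.

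Suppose now that $\f_i$ and $\f_k$ are linearly independent. Then $(y_i,y_k)$ takes
every value in $\bbR^2$ as $y$ runs over the range of $P$.

In case (i), choose $y=Py$ of norm one with $y_i=0$ and $y_k\ne0$. Then
$\rho(y\pm te_i)=1+M(t)$. By Taylor's formula at $y_k$ and Lemma~\ref{second} with
$g=te_i$,
\[
M''(y_k)\,p_{ki}^2\,t^2+o(t^2)\le2KM(t)=o(t^2)\qquad(t\to0).
\]
This contradicts $M''(y_k)>0$.

In case (ii), choose $y=Py$ of norm one with $y_k=0$ and $y_i\ne0$. For $m\in\supp y$
put $d=M'(y_m)e_i-M'(y_i)e_m$. The linear terms in Taylor's formula at $y_i$ and $y_m$
cancel, so $\rho(y\pm td)=1+O(t^2)$. As $y_k=0$, Lemma~\ref{second} with $g=td$ gives
$M(t\,(Pd)_k)=O(t^2)$. By (ii) this forces $(Pd)_k=0$, that is,
\[
p_{ki}\,M'(y_m)=M'(y_i)\,p_{km}.
\]
Multiply by $y_m$ and sum over $m\in\supp y$ to obtain
\[
p_{ki}\sum_{m\in\supp y}y_mM'(y_m)=M'(y_i)\,(Py)_k=M'(y_i)\,y_k=0.
\]
Every term $y_mM'(y_m)$ is positive, so this contradicts $p_{ki}\ne0$. The claim
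\eqref{claim} is proved.

\smallskip
\emph{The three alternatives.} Let $u=u^j$ and $\psi=\psi^j$, and let $w$ be another of
the spanning vectors. Given $0<a\le1$, choose $b$ so that $y=au+bw$ has norm one. For
$k,l\in A_j$ the vector $g=\psi_le_k-\psi_ke_l$ lies in $\ker P$. Hence
$\|y+tg\|\ge\|y\|=1$, and \eqref{ball} gives $\rho(y+tg)\ge1=\rho(y)$ for all real $t$.
Differentiating at $t=0$ yields $\psi_lM'(au_k)=\psi_kM'(au_l)$. Since $\psi\ne0$, and
$u$ and $\psi$ are supported in $A_j$,
\begin{equation}\label{parallel}
M'(au)\text{ is a multiple of }\psi\qquad(0<a\le1).
\end{equation}
So every $u^j$ is balanced, and Lemma~\ref{three} applies.
\end{proof}

As in \cite{R}, the Orlicz norm is handled by passing to the adjoint. The hypotheses
below are implied by those of \cite[Corollary~4.4]{R}.

\begin{cor}\label{dual}
Let $M$ and its complementary function $N$ satisfy $\Delta_2$. Suppose that $M''$ exists
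and is positive on $(0,\infty)$, and that $M''(t)$ tends to $0$ or to $\infty$ as
$t\to0$. Then all conclusions of Theorem~\ref{main} hold for $\ell_M$ with the Orlicz
norm.
\end{cor}

\begin{proof}
The functions $M'$ and $N'$ are inverse to each other, so $N''(t)=1/M''(N'(t))>0$ for
$t>0$. Thus $N''$ tends to $\infty$ or to $0$ at zero, and $N$ satisfies (ii) or (i).
The adjoint $P^*$ of a contractive projection $P$ is a contractive projection on
$\ell_N$ with the Luxemburg norm, and so it has block form. Its matrix is the transpose
of that of $P$. Hence $P$ has block form too.

Let the rank be at least two and fix a block. Let $u\in\ell_M$ and $v\in\ell_N$ be its
spanning vectors for $P$ and $P^*$, with $\|u\|^O=1$ and $\rho_N(v)=1$. The rows of
$P^*$ in this block are multiples of $u$, so \eqref{parallel} for $P^*$ reads
\[
N'(av)=\lambda(a)\,u\qquad(0<a\le1).
\]
The function $\lambda$ is continuous, never vanishes, and tends to $0$ as $a\to0$.
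Changing the sign of $u$ if necessary, we may assume $\lambda>0$. Then
\[
\lambda(1)=\|N'(v)\|^O\ge\sum_kv_kN'(v_k)\ge\rho_N(v)=1.
\]
Hence every $b\in(0,1]$ equals $\lambda(a)$ for some $a$, and then $M'(bu)=av$. So $u$
is balanced with respect to $M$, and Lemma~\ref{three} applies again.
\end{proof}

\begin{rem}\label{rankone}
The three alternatives can fail for projections of rank one. The function
$M(t)=(|t|^3+t^4)/2$ satisfies the hypotheses of Theorem~\ref{old}. By the Hahn--Banach
theorem there is a contractive projection onto the span of $u=e_1+2e_2+3e_3$. However,
$u$ is not flat, $M$ is not a multiple of a power near zero, and $1/3$ and $2/3$ are not
integer powers of a common $\gamma$. The proof in \cite{R} likewise uses two distinct
spanning vectors.
\end{rem}

\begin{rem}
Some restriction on $M$ at zero is needed, since for $M$ equal to $t^2$ near zero there
can be contractive projections which are not averaging \cite[Example~3]{complex}. We do
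not settle the question, raised in \cite{R}, whether smoothness of $M$ can be dropped
altogether.
\end{rem}

\end{document}
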